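\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\referenza}{}
\newtheorem*{thm*}{Theorem \referenza}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\imm}{im}

\title[Self-duality of Bott-Chern cohomology]{Self-duality of Bott-Chern cohomology\\ from Stokes' theorem and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angella and Tardini proved that a compact complex manifold satisfies the $\del\delbar$-Lemma if and only if the wedge pairing on its Bott-Chern cohomology is non-degenerate. We prove this in a few lines from Stokes' theorem and Poincar\'e duality for de Rham cohomology, without Hodge theory and without counting dimensions. We also give short proofs of their upper bound for the Bott-Chern and Aeppli numbers and of their numerical characterization of the $\del\delbar$-Lemma. The argument for the pairing applies to symplectic manifolds as well.
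\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the relation between the $\del\delbar$-Lemma on a compact complex manifold $X$ and the pairing
$$ H^{\bullet,\bullet}_{BC}(X)\times H^{\bullet,\bullet}_{BC}(X)\to\C\;,\qquad ([\alpha],[\beta])\mapsto\int_X\alpha\wedge\beta\;. $$
Unlike its de Rham and Dolbeault counterparts, this pairing can be degenerate. D.~Angella and N.~Tardini call its non-degeneracy the \emph{qualitative Kodaira-Spencer-Schweitzer property}. Our purpose is to give an elementary proof of their main result, \cite[Theorem 5.2]{angella-tardini}, announced in \cite{angella}.

\renewcommand{\referenza}{\ref{thm:main}}
\begin{thm*}
On a compact complex manifold, the qualitative Kodaira-Spencer-Schweitzer property and the $\del\delbar$-Lemma are equivalent.
\end{thm*}

In \cite{angella-tardini}, both implications use the Hodge theory of the fourth-order Bott-Chern and Aeppli Laplacians \cite{schweitzer}. One of them also passes through a numerical criterion, which is proved by an induction on the dimensions of the six auxiliary spaces in the exact sequences of J.~Varouchas \cite{varouchas}.

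The shortest other route we know is to quote the duality between Bott-Chern and Aeppli cohomology. That duality identifies the radical of the pairing with the kernel of $H^{\bullet,\bullet}_{BC}(X)\to H^{\bullet,\bullet}_{A}(X)$, so it contains the theorem, and the work lies in proving it. M.~Schweitzer \cite{schweitzer} proves it with the fourth-order Laplacians, and J.~Stelzig \cite{stelzig} deduces it from Serre duality and the structure theory of double complexes. D.~Popovici, J.~Stelzig, and L.~Ugarte \cite{psu} extend it to higher-page cohomologies. To our recollection, they also treat the higher-page version of the pairing above.

The proof given here uses none of these tools. One implication is Stokes' theorem alone. The other adds Poincar\'e duality for de Rham cohomology, which does not involve the complex structure. The one further step is to correct a $d$-closed form by an exact form so that it becomes $\del$- and $\delbar$-closed. This device comes from the work of P.~Deligne, Ph.~Griffiths, J.~Morgan, and D.~Sullivan \cite{dgms}, and we carry it out in full.

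\medskip

The two quantitative theorems of \cite{angella-tardini} are then not needed for the qualitative one, but they too have short proofs. Write $h^k_\sharp:=\sum_{p+q=k}\dim_\C H^{p,q}_\sharp(X)$. The first is \cite[Theorem 2.1, Remark 2.2]{angella-tardini}. We obtain it from a recursion along the anti-diagonals, in place of the analysis of zigzags.

\renewcommand{\referenza}{\ref{thm:bound}}
\begin{thm*}
Let $X$ be a compact complex manifold of complex dimension $n$, and set $m_k:=\min\{k+1,2n-k+1\}\leq n+1$. Then, for every $k\in\Z$,
$$ h^k_A\;\leq\; m_k\left(h^k_{\delbar}+h^{k+1}_{\delbar}\right)\qquad\text{and}\qquad h^k_{BC}\;\leq\; m_k\left(h^k_{\delbar}+h^{k-1}_{\delbar}\right)\;. $$
\end{thm*}

The second is \cite[Theorem 3.1]{angella-tardini}. It has also been proved, for all pages, in \cite[Theorem 1.3]{psu}. Our proof is a direct induction on the degree, and it needs only an inequality.

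\renewcommand{\referenza}{\ref{thm:numerical}}
\begin{thm*}
For a compact complex manifold, the following are equivalent: the $\del\delbar$-Lemma holds; $h^k_{A}=h^k_{BC}$ for every $k$; $h^k_A\leq h^k_{BC}$ for every $k$.
\end{thm*}

Finally, we turn to compact symplectic manifolds. The numerical criterion fails there, as observed at the end of \cite{angella-tardini}. The proof of Theorem \ref{thm:main} carries over nonetheless, and gives Theorem \ref{thm:symplectic}.

\section{Preliminaries and notations}

Let $X$ be a compact complex manifold of complex dimension $n$. Forms are smooth and complex-valued. They need not be homogeneous, and $\int_X$ integrates the component of top degree. We use the bi-graded spaces
$$ \cZ\;:=\;\ker\del\cap\ker\delbar\;,\qquad \cE\;:=\;\imm\del+\imm\delbar\;. $$
Note that $\imm d\subseteq\cE$. The \emph{Bott-Chern} and \emph{Aeppli cohomologies} are
$$ H^{\bullet,\bullet}_{BC}(X)\;:=\;\frac{\cZ}{\imm\del\delbar}\;,\qquad H^{\bullet,\bullet}_{A}(X)\;:=\;\frac{\ker\del\delbar}{\cE}\;. $$
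As in \cite{angella-tardini}, we say that $X$ satisfies the \emph{$\del\delbar$-Lemma} if the map $\iota\colon H^{\bullet,\bullet}_{BC}(X)\to H^{\bullet,\bullet}_{A}(X)$ induced by the identity is injective, that is, if
\begin{equation}\label{eq:ddbar}
\cZ\cap\cE\;=\;\imm\del\delbar\;.
\end{equation}

\medskip

The main theorem rests on two classical facts. The first is Stokes' theorem, in the form
\begin{equation}\label{eq:stokes}
\int_X e\wedge z\;=\;\int_X z\wedge e\;=\;0\qquad\text{for all } e\in\cE,\ z\in\cZ\;.
\end{equation}
Indeed, $\del u\wedge z=\del(u\wedge z)$, and $\int_X\del\eta=\int_X d(\eta^{n-1,n})=0$ for every form $\eta$. The same holds for $\delbar$, and the order of the factors only affects signs.

The second is Poincar\'e duality, which is proved in \cite{bott-tu} by the Mayer-Vietoris argument.

\begin{thm}[{\cite[\S5]{bott-tu}}]\label{thm:poincare}
Let $\alpha$ be a $d$-closed form on a compact oriented manifold $X$ without boundary. If $\int_X\alpha\wedge\beta=0$ for every $d$-closed form $\beta$, then $\alpha$ is $d$-exact.
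\end{thm}

\section{A qualitative characterization of the \texorpdfstring{$\del\delbar$}{ddbar}-Lemma}\label{sec:main}

By \eqref{eq:stokes}, the pairing $\int_X\alpha\wedge\beta$ descends from $\cZ$ to $H^{\bullet,\bullet}_{BC}(X)$. It is graded-symmetric, so its non-degeneracy can be tested on one side.

\begin{defi}[{\cite[Definition 5.1]{angella-tardini}}]
A compact complex manifold $X$ has the \emph{qualitative Kodaira-Spencer-Schweitzer property} if this pairing is non-degenerate. Explicitly, every $\alpha\in\cZ$ such that $\int_X\alpha\wedge z=0$ for all $z\in\cZ$ belongs to $\imm\del\delbar$.
\end{defi}

\begin{thm}\label{thm:main}
On a compact complex manifold $X$, the qualitative Kodaira-Spencer-Schweitzer property and the $\del\delbar$-Lemma are equivalent.
\end{thm}

\begin{proof}
Suppose that the pairing is non-degenerate. By \eqref{eq:stokes}, any $\alpha\in\cZ\cap\cE$ pairs to zero with $\cZ$, so $\alpha\in\imm\del\delbar$. This is \eqref{eq:ddbar}.

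Conversely, suppose \eqref{eq:ddbar}, and let $\alpha\in\cZ$ pair to zero with $\cZ$. Take any $d$-closed form $\beta$. The form $\del\beta=-\delbar\beta$ lies in $\cZ\cap\cE$, so $\del\beta=\del\delbar u=\del(du)$ for some $u$. Thus $\beta-du$ is killed by $\del$ and by $d$, hence lies in $\cZ$. By \eqref{eq:stokes} and the assumption on $\alpha$,
$$ \int_X\alpha\wedge\beta\;=\;\int_X\alpha\wedge(\beta-du)\;=\;0\;. $$
By Poincar\'e duality, $\alpha$ is $d$-exact. Therefore $\alpha\in\cZ\cap\cE=\imm\del\delbar$.
\end{proof}

\begin{rmk}
The proof uses no metric, and it does not require Bott-Chern, Aeppli, or Dolbeault cohomology to be finite-dimensional. It is independent of the sections that follow.
\end{rmk}

\section{An upper bound for the Bott-Chern and Aeppli numbers}

In this section we set $h^{p,q}_\sharp:=\dim_\C H^{p,q}_\sharp(X)\in\mathbb{N}\cup\{\infty\}$ for $\sharp\in\{\del,\delbar,BC,A\}$. We use two exact sequences which appear, up to conjugation, in the work of A.~McHugh \cite[\S2]{mchugh}; compare also \cite{varouchas}. The point is to substitute each of the resulting inequalities into the other.

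\begin{thm}\label{thm:bound}
Let $X$ be a compact complex manifold of complex dimension $n$, and set $m_k:=\min\{k+1,2n-k+1\}\leq n+1$. Then, for every $k\in\Z$,
$$ h^k_A\;\leq\; m_k\left(h^k_{\delbar}+h^{k+1}_{\delbar}\right)\qquad\text{and}\qquad h^k_{BC}\;\leq\; m_k\left(h^k_{\delbar}+h^{k-1}_{\delbar}\right)\;. $$
\end{thm}

\begin{proof}
Both $\del$ and $\delbar$ send $\ker\del\delbar$ into $\cZ$, and $\cE$ into $\imm\del\delbar$. So we have sequences
$$ H^{p,q}_{\delbar}(X)\to H^{p,q}_A(X)\xrightarrow{\ \delbar\ }H^{p,q+1}_{BC}(X)\;,\qquad H^{p-1,q}_A(X)\xrightarrow{\ \del\ }H^{p,q}_{BC}(X)\to H^{p,q}_{\del}(X)\;, $$
whose unlabelled maps are induced by the identity and whose composites vanish. The first is exact because $\delbar\alpha=\delbar\del u$ implies that $\alpha-\del u$ is $\delbar$-closed. The second is exact because $\del u\in\cZ$ implies $\del\delbar u=0$. Hence
$$ h^{p,q}_A\;\leq\; h^{p,q}_{\delbar}+h^{p,q+1}_{BC}\;,\qquad h^{p,q}_{BC}\;\leq\; h^{p,q}_{\del}+h^{p-1,q}_A\;. $$
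Substituting each inequality into the other gives
$$ h^{p,q}_A\;\leq\; h^{p,q}_{\delbar}+h^{p,q+1}_{\del}+h^{p-1,q+1}_A\;,\qquad h^{p,q}_{BC}\;\leq\; h^{p,q}_{\del}+h^{p-1,q}_{\delbar}+h^{p-1,q+1}_{BC}\;. $$
Iterate along the anti-diagonal $p+q=k$ until the last term vanishes for degree reasons. No term occurs twice, so
\begin{equation}\label{eq:single}
h^{p,q}_A\;\leq\; h^k_{\delbar}+h^{k+1}_{\del}\;,\qquad h^{p,q}_{BC}\;\leq\; h^k_{\del}+h^{k-1}_{\delbar}\qquad\text{for } p+q=k\;.
\end{equation}
Conjugation gives $h^j_{\del}=h^j_{\delbar}$ for every $j$. For $0\leq k\leq 2n$, we conclude by summing over the $m_k$ pairs with $p+q=k$ and $0\leq p,q\leq n$. For the other values of $k$, both sides of the stated inequalities are zero.
\end{proof}

\begin{rmk}\label{rmk:finite}
The Hodge numbers of a compact complex manifold are finite \cite{cartan-serre}. Thus \eqref{eq:single} also shows that $h^k_{BC}$ and $h^k_A$ are finite.
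\end{rmk}

\section{A quantitative characterization of the \texorpdfstring{$\del\delbar$}{ddbar}-Lemma}

Let $\iota^k$ be the component of $\iota$ in total degree $k$. The next lemma is part of \cite[Lemma 5.15]{dgms}, and we include its proof. T.-W.~Chen, C.-I.~Ho, and J.-H.~Teh \cite[\S3]{chen-ho-teh} use a similar alternation between injectivity and surjectivity to obtain numerical criteria for the $\del\delbar$-Lemma.

\begin{lem}\label{lem:shift}
The map $\iota^{k}$ is surjective if and only if $\iota^{k+1}$ is injective.
\end{lem}

\begin{proof}
Suppose that $\iota^k$ is surjective, and let $\alpha=\del u+\delbar v\in\cZ$, with $u$ and $v$ of degree $k$. From $\delbar\alpha=\del\alpha=0$ we get $u,v\in\ker\del\delbar$, so $u,v\in\cZ+\cE$. Since $\del$ and $\delbar$ send $\cZ+\cE$ into $\imm\del\delbar$, we have $\alpha\in\imm\del\delbar$.

Suppose that $\iota^{k+1}$ is injective, and let $u\in\ker\del\delbar$ have degree $k$. Then $\del u$ and $\delbar u$ lie in $\cZ\cap\cE$, so $\del u=\del\delbar a$ and $\delbar u=\delbar\del b$ for some $a$ and $b$ of degree $k-1$. The form $u-\delbar a-\del b$ lies in $\cZ$ and has the same Aeppli class as $u$.
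\end{proof}

\begin{thm}\label{thm:numerical}
For a compact complex manifold, the following are equivalent:
\begin{enumerate}
\item the $\del\delbar$-Lemma holds;
\item $h^k_A=h^k_{BC}$ for every $k\in\Z$;
\item $h^k_A\leq h^k_{BC}$ for every $k\in\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
If every $\iota^k$ is injective, then every $\iota^k$ is bijective by Lemma \ref{lem:shift}. So (1) implies (2), which implies (3).

Assume (3). The map $\iota^{-1}$ in degree $-1$ has target zero, so it is surjective. If $\iota^{k-1}$ is surjective, then $\iota^k$ is injective by Lemma \ref{lem:shift}. It is then also surjective, because $h^k_A\leq h^k_{BC}<\infty$ by Remark \ref{rmk:finite}. By induction, every $\iota^k$ is injective.
\end{proof}

\section{Extension to double complexes and to compact symplectic manifolds}

\subsection{The algebraic upper bound}
The proof of \eqref{eq:single} works for any double complex of vector spaces whose anti-diagonals have finitely many non-zero terms. If the $k$-th anti-diagonal has at most $m$ of them, where $m\geq1$, then
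\begin{equation}\label{eq:algebraic}
h^k_A\;\leq\; m\left(h^k_{\delbar}+h^{k+1}_{\del}\right)\;,\qquad h^k_{BC}\;\leq\; m\left(h^k_{\del}+h^{k-1}_{\delbar}\right)\;.
\end{equation}
This contains \cite[Theorem 6.1]{angella-tardini}, whose hypothesis allows one to take $m=N+1$.

\subsection{Symplectic Bott-Chern cohomology}
Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$. We now use real forms. Let $\Lambda$ be the contraction with $\omega^{-1}$, and let $d^\Lambda:=d\Lambda-\Lambda d$. Then $(d^\Lambda)^2=0$ and $dd^\Lambda+d^\Lambda d=0$, and the $d^\Lambda$-cohomology in degree $j$ is isomorphic to $H^{2n-j}_{dR}(X;\mathbb{R})$, see \cite{brylinski}. Put
$$ \cZ\;:=\;\ker d\cap\ker d^\Lambda\;,\qquad \cE\;:=\;\imm d+\imm d^\Lambda\;. $$
The cohomologies of L.-S.~Tseng and S.-T.~Yau \cite{tseng-yau} are $H^\bullet_{d+d^\Lambda}(X):=\cZ/\imm dd^\Lambda$ and $H^\bullet_{dd^\Lambda}(X):=\ker dd^\Lambda/\cE$. The \emph{$dd^\Lambda$-Lemma} is the equality $\cZ\cap\cE=\imm dd^\Lambda$. It is known to be equivalent to the Hard Lefschetz Condition; see \cite[\S3.2.2]{tseng-yau} and the references there.

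\begin{thm}\label{thm:symplectic}
On a compact symplectic manifold $X$, the pairing $\int_X\alpha\wedge\beta$ on $H^\bullet_{d+d^\Lambda}(X)$ is non-degenerate if and only if the $dd^\Lambda$-Lemma holds.
\end{thm}

\begin{proof}
Contraction with a vector field is an anti-derivation, and forms of degree $2n+1$ vanish. Using this twice gives $\Lambda a\wedge b=a\wedge\Lambda b$ whenever $\deg a+\deg b=2n+2$. Together with Stokes' theorem, this yields $\int_X d^\Lambda u\wedge z=(-1)^{\deg u}\int_X u\wedge d^\Lambda z$. Hence \eqref{eq:stokes} holds for the present $\cZ$ and $\cE$. In particular, the pairing is well defined, and its non-degeneracy implies $\cZ\cap\cE=\imm dd^\Lambda$.

Conversely, assume this equality. If $d\beta=0$, then $d^\Lambda\beta\in\cZ\cap\cE$, so $d^\Lambda\beta=d^\Lambda du$ for some $u$, and $\beta-du\in\cZ$. Thus any $\alpha\in\cZ$ that pairs to zero with $\cZ$ pairs to zero with all $d$-closed forms. By Theorem \ref{thm:poincare}, $\alpha\in\cZ\cap\cE=\imm dd^\Lambda$.
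\end{proof}

\begin{rmk}
As in \cite[\S6.2]{angella-tardini}, consider the double complex $B^{p,q}:=\wedge^{p-q}X$ with differentials $d$ and $d^\Lambda$. Its $k$-th anti-diagonal consists of the spaces $\wedge^jX$ with $j\equiv k \pmod 2$, so \eqref{eq:algebraic} applies with $m=n+1$. Both brackets in \eqref{eq:algebraic} equal the sum of the Betti numbers $b_j$ of $X$. Hence
$$ \sum_{j\equiv k\ \mathrm{mod}\ 2}\dim_{\mathbb{R}} H^j_{\sharp}(X)\;\leq\;(n+1)\sum_{j}b_j\qquad\text{for }\sharp\in\{d+d^\Lambda,\,dd^\Lambda\}\;. $$
This is \cite[Theorem 6.2]{angella-tardini} with the constant $n+1$ in place of $2(2n+1)$.
\end{rmk}

\end{document}
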